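\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\title[Local Li-Yau and Hamilton type estimates]
{Local Li-Yau and Hamilton Type Estimates by a Single Comparison Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short deterministic proof of the three explicit local gradient
estimates of Arnaudon and Thalmaier for positive solutions of the heat equation.
After an affine normalization, the three quantities to be estimated satisfy the
same type of differential inequality, and one comparison at one point localizes
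all of them. We recover the constants of the two Li-Yau type estimates exactly
and improve those of the Hamilton type estimate.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a lower Ricci bound near a point limits how fast a
positive solution of
\begin{equation}\label{heat}
\frac{\partial}{\partial t}u=\frac12\,\Delta u
\end{equation}
can vary at that point. Li and Yau \cite{LY} express this by comparing
$|\nabla\log u|^2$ with $\partial_t\log u$. Hamilton's estimate \cite{Ham},
localized by Souplet and Zhang \cite{SZ}, compares it with $\log(\sup u/u)$.
Arnaudon and Thalmaier obtained local bounds of both kinds with explicit
constants.

\begin{thm}[{Arnaudon-Thalmaier \cite[Theorem 7.1]{AT}}]\label{ATthm}
Let $D$ be a relatively compact open subset of an $n$-dimensional Riemannian
manifold $M$, with $\Ric\ge-k$ on $D$ for some $k\ge0$. Suppose that $u$ solves
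\eqref{heat} on $D\times[0,T]$ and is positive and continuous on
$\bar D\times[0,T]$. Write $A=\sup u$ and $G=\sup|\nabla u|/u$. Let $x\in D$ have
distance $\delta_x$ from $\partial D$, and let $1<a<2$ and $\beta>0$. Then, at
$(x,T)$,
\begin{align}
\frac{|\nabla u|^2}{u^2}-a\frac{\Delta u}{u}
&\le\frac{4n}{(4-a^2)T}
+\frac{\pi^2n\big[\big(1+\beta+\frac1{a-1}\big)n+3\big]}{(4-a^2)\delta_x^2}\notag\\
&\quad+\Big(\frac1{(4-a^2)\beta}+\frac1{a-1}\Big)nk,\label{main1}\\
\frac{|\nabla u|^2}{u^2}-\frac{\Delta u}{u}
&\le\frac nT+\frac{n\pi^2[(1+\beta)n+3]}{4\delta_x^2}+\frac{nk}{4\beta}
+\Big(\sqrt{nk}+\frac{n\pi}{\delta_x}\Big)G,\label{main2}\\
\frac{|\nabla u|^2}{u^2}
&\le2\Big(\frac1T+\frac{\pi^2[(1+\beta)n+7]}{4\delta_x^2}+\frac k{4\beta}+k\Big)
\Big(4+\log\frac Au\Big)^2.\label{main3}
\end{align}
\end{thm}

The proof in \cite{AT} builds a separate semimartingale for each inequality,
estimates its drift, and concludes by a stopping argument. It also needs It\^o's
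formula across the cut locus. Cheng \cite{Cheng} carried this method over to
evolving metrics, and Cheng and Wang \cite{CW} developed a streamlined martingale
approach to Li-Yau type bounds. The analytic proofs of local estimates in
\cite{LY,SZ} multiply the quantity of interest by weights in space and time, and
then absorb the resulting error terms by Young's inequality. This is done anew
for each kind of estimate, and the constants are left unspecified. The recent
Hamilton type bound of Chabi and Souplet \cite{CS}, which is nearly optimal up to
a dimensional factor, is localized in the same manner.

In this paper the localization is done only once. We observe that each of the
three estimates concerns a function $F$ which satisfies, wherever it is positive,
\begin{equation}\label{model}
\frac12\Delta F+\langle b,\nabla F\rangle-\partial_tF\ge F^2+\lambda F
\end{equation}
for some vector field $b$ and some function $\lambda\ge0$. The curvature does not
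appear in \eqref{model}, because it has been subtracted as a constant in the
definition of $F$. We subtract $1/t$ as well, and consider the maximum $m$ of
$\varphi^2(F-1/t)$ for a cutoff function $\varphi$. At the maximum point the
terms containing $t$ cancel, and what remains is a \emph{linear} inequality for
$m$ (Lemma \ref{loc}). Each estimate then takes a few lines of algebra. No
stochastic calculus and no cutoff in time are needed, and no product with a
cutoff is ever differentiated. The only geometric inputs are Bochner's formula
and Laplacian comparison.

The individual devices have earlier sources. Barriers which blow up at the
boundary go back to Keller and Osserman \cite{Kel,Oss}, and they are added to
Harnack quantities in \cite{CCK,CLPW}. The particular barrier
$1/t+m/\varphi^2$ and the completion of the square in Section \ref{S4} are taken
from \cite{AT}. The function $W$ of Section \ref{S6} is that of \cite{SZ}. The
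cosine cutoff comes from \cite{TW}, and the treatment of the cut locus is
Calabi's \cite{Cal}. Our contribution is the reduction of all three estimates to
\eqref{model} and Lemma \ref{loc}, with no loss in the constants.

Sections \ref{S4}--\ref{S6} treat a general cutoff $\varphi$. There we also
recover Theorems 4.2 and 5.2 of \cite{AT}, and correct its Theorem 6.1, which
fails for certain $\varphi$. Section \ref{S7} completes the proof of Theorem
\ref{ATthm}.

\section{Formulas for functions of a positive solution}\label{S2}

\begin{assumption}\label{A1}
The set $D\subset M$ is open and relatively compact, and $\Ric\ge-k$ on $D$ with
$k\ge0$. The solution $u$ of \eqref{heat} is positive and smooth on
$\bar D\times[0,T]$. The constants $A$ and $G$ are as in Theorem \ref{ATthm}.
\end{assumption}

This assumption is in force up to Theorem \ref{T6}. Smoothness up to the boundary
will be removed afterwards by shrinking the domain. For a vector field $b$, which
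may depend on time, we write
\[
L_b=\frac12\Delta+\langle b,\nabla\,\cdot\,\rangle-\partial_t .
\]
The following computation is standard; compare \cite{CS}.

\begin{lemma}\label{boch}
Let $v$ be a smooth solution of $L_0v=\frac12\sigma(v)|\nabla v|^2$ on
$D\times[0,T]$, where $\sigma$ is smooth. Then $W=|\nabla v|^2$ and
$b=-\sigma(v)\nabla v$ satisfy
\[
L_bW\ge\frac1n(\Delta v)^2-kW+\sigma'(v)W^2 .
\]
\end{lemma}

\begin{proof}
Bochner's formula gives
\[
L_0W=|\Hess v|^2+\Ric(\nabla v,\nabla v)+2\langle\nabla v,\nabla L_0v\rangle .
\]
The last term equals $\sigma'(v)W^2-\langle b,\nabla W\rangle$, and
$|\Hess v|^2\ge(\Delta v)^2/n$.
\end{proof}

From now on let
\[
f=\log u,\qquad w=|\nabla f|^2,\qquad q=-\Delta f=w-\frac{\Delta u}{u}.
\]

\begin{cor}\label{LYcor}
For $b=\nabla f$ and any constant $a$,
\begin{equation}\label{basic}
L_b\Big(w-a\frac{\Delta u}{u}\Big)\ge\frac{q^2}{n}-kw .
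\end{equation}
\end{cor}

\begin{proof}
We have $L_0f=-\frac12|\nabla f|^2$, so the case $a=0$ is Lemma \ref{boch} with
$\sigma=-1$. Differentiating the same equation in $t$ gives $L_b\,\partial_tf=0$.
Since $\Delta u/u=2\,\partial_tf$, the left-hand side of \eqref{basic} does not
depend on $a$.
\end{proof}

\section{A localization lemma}\label{S3}

\begin{assumption}\label{A2}
The function $\varphi$ is continuous on $\bar D$, positive in $D$ and zero on
$\partial D$. For each $y\in D$ we are given a \emph{lower support}, that is, a
$C^2$ function $\psi$ near $y$ with $\psi\le\varphi$ and $\psi(y)=\varphi(y)$. By
$\nabla\varphi(y)$ and $\Delta\varphi(y)$ we mean $\nabla\psi(y)$ and
$\Delta\psi(y)$. If $\varphi$ is $C^2$, we take $\psi=\varphi$.
\end{assumption}

Put
\[
c_\varphi=3|\nabla\varphi|^2-\varphi\Delta\varphi,
\]
so that $\frac12\Delta\psi^{-2}=c_\varphi\,\varphi^{-4}$ at the point $y$. Note
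that $\sup_Dc_\varphi\ge0$, as one sees at a maximum point of $\varphi$.

\begin{lemma}[Localization]\label{loc}
Let $F$ be smooth on $\bar D\times[0,T]$. Suppose that a vector field $b$, a
function $\lambda\ge0$ and a constant $C\ge0$ satisfy, in $D\times{]0,T]}$,
\begin{alignat}{2}
L_bF&\ge F^2+\lambda F&\qquad&\text{where }F>0,\label{H1}\\
c_\varphi+2\varphi\,|b|\,|\nabla\varphi|-\lambda\varphi^2&\le C
&&\text{where }\varphi^2F>C.\label{H2}
\end{alignat}
Then $F\le1/t+C/\varphi^2$ on $D\times{]0,T]}$.
\end{lemma}

\begin{proof}
Suppose that $m:=\sup\varphi^2(F-1/t)>C$. The function $\varphi^2(F-1/t)$
vanishes on $\partial D$ and is nonpositive for small $t$, so $m$ is attained at
some $(y,s)\in D\times{]0,T]}$. There $\varphi^2F>m>C\ge0$, so both hypotheses
apply.

Let $\psi$ be the lower support at $y$. Then $Z=1/t+m/\psi^2$ touches $F$ from
above at $(y,s)$. Hence, at this point, $\nabla F=\nabla Z$,
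$\Delta F\le\Delta Z$ and $\partial_tF\ge\partial_tZ$, and therefore
\[
\frac1{s^2}+\frac{m^2}{\varphi^4}+\frac{\lambda m}{\varphi^2}
\le F^2+\lambda F\le L_bF\le L_bZ
\le\frac1{s^2}+\frac m{\varphi^4}\big(c_\varphi+2\varphi\,|b|\,|\nabla\varphi|\big).
\]
Cancelling $1/s^2$ and dividing by $m/\varphi^4$, we get
$m\le c_\varphi+2\varphi\,|b|\,|\nabla\varphi|-\lambda\varphi^2\le C$, a
contradiction.
\end{proof}

\section{The local Li-Yau estimate}\label{S4}

Let $1<a<2$, and put
\[
E=w-a\frac{\Delta u}{u},\qquad N=\frac{4n}{4-a^2},\qquad\gamma=\frac n{a-1}.
\]
Since $aq=E+(a-1)w$, the inequality $(q-aE/2)^2\ge0$ reads
\begin{equation}\label{square}
\frac{q^2}{n}\ge\frac{E^2}{N}+\frac{wE}{\gamma}.
\end{equation}

\begin{thm}[Li-Yau estimate; general cutoff]\label{T4}
Under Assumptions \ref{A1} and \ref{A2}, on $D\times{]0,T]}$,
\[
\frac{|\nabla u|^2}{u^2}-a\frac{\Delta u}{u}
\le\frac Nt+\frac N{\varphi^2}\sup_D\big\{c_\varphi+\gamma|\nabla\varphi|^2\big\}+\gamma k .
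\]
\end{thm}

\begin{proof}
Take $F=(E-\gamma k)/N$, $b=\nabla f$ and $\lambda=w/\gamma=|b|^2/\gamma$. Where
$F>0$ we have $E/N\ge F>0$, so \eqref{basic} and \eqref{square} give
\[
L_bF\ge\frac{E^2}{N^2}+\frac w\gamma\cdot\frac{E-\gamma k}{N}\ge F^2+\lambda F .
\]
Since $2\varphi\,|b|\,|\nabla\varphi|-|b|^2\varphi^2/\gamma\le\gamma|\nabla\varphi|^2$,
Lemma \ref{loc} applies with $C=\sup_D\{c_\varphi+\gamma|\nabla\varphi|^2\}$.
\end{proof}

\begin{remark}
The constants $N$ and $\gamma$ enter only through \eqref{square}. Squaring
$aq=E+(a-1)w$ shows that \eqref{square} also holds with $N=na^2$ and
$\gamma=na^2/(2a-2)$. With these values Theorem \ref{T4} is valid for every
$a>1$.
\end{remark}

\section{The estimate with a lower order term}\label{S5}

For $a=1$ we take $\lambda=0$ and control the drift by its supremum $G$.

\begin{thm}[Lower order term; general cutoff]\label{T5}
Under Assumptions \ref{A1} and \ref{A2}, on $D\times{]0,T]}$,
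\[
\frac{|\nabla u|^2}{u^2}-\frac{\Delta u}{u}
\le\frac nt+\frac n{\varphi^2}\Big(\sup_Dc_\varphi+2G\sup_D\varphi|\nabla\varphi|\Big)
+\sqrt{nk}\,G .
\]
\end{thm}

\begin{proof}
Take $F=q/n-\kappa$ with $\kappa=G\sqrt{k/n}$, and $b=\nabla f$. By \eqref{basic}
with $a=1$, we have $L_bF\ge(F+\kappa)^2-\kappa^2\ge F^2$ where $F>0$. Since
$|b|\le G$, Lemma \ref{loc} applies with $\lambda=0$ and
$C=\sup_Dc_\varphi+2G\sup_D\varphi|\nabla\varphi|$.
\end{proof}

\section{The local estimate of Hamilton type}\label{S6}

Let $h=1+\log(A/u)\ge1$ and $v=\log h$. From $L_0h=\frac12|\nabla h|^2$ we get
\[
L_0v=\frac{L_0h}{h}-\frac12|\nabla v|^2=\frac12(e^v-1)|\nabla v|^2 .
\]
Thus Lemma \ref{boch}, with $W=|\nabla v|^2=w/h^2$ and $b=-(h-1)\nabla v$, gives
\begin{equation}\label{ham}
L_bW\ge hW^2-kW .
\end{equation}

\begin{thm}[Hamilton type estimate; general cutoff]\label{T6}
Under Assumptions \ref{A1} and \ref{A2}, let
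$C=\sup_D\max\{c_\varphi,\,4|\nabla\varphi|^2\}$. Then, on $D\times{]0,T]}$,
\[
\frac{|\nabla u|^2}{u^2}\le\Big(\frac1t+\frac C{\varphi^2}+k\Big)\Big(1+\log\frac Au\Big)^2 .
\]
\end{thm}

\begin{proof}
Take $F=W-k\le W$ and $\lambda=(h-1)W=|b|\sqrt W$. By \eqref{ham},
$L_bF\ge WF+\lambda W\ge F^2+\lambda F$ where $F>0$. Where $\varphi^2F>C$ we have
$\varphi\sqrt W>2|\nabla\varphi|$, and hence
$2\varphi\,|b|\,|\nabla\varphi|\le\lambda\varphi^2$. So Lemma \ref{loc} applies.
\end{proof}

\begin{remarks}
The following two comments are not needed for Theorem \ref{ATthm}.

(i) If $\varphi\in C^2(\bar D)$, then Theorems \ref{T4}, \ref{T5} and \ref{T6}
hold for solutions that are merely positive and continuous on
$\bar D\times[0,T]$. Indeed, by interior regularity they apply on
$\{\varphi>\varepsilon\}\times[\varepsilon,T]$ with the cutoff
$\varphi-\varepsilon$. Since
$c_{\varphi-\varepsilon}=c_\varphi+\varepsilon\Delta\varphi$, we may let
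$\varepsilon\to0$. In this form Theorems \ref{T4} and \ref{T5} are Theorems 4.2
and 5.2 of \cite{AT}, the former with $a=1+\alpha^{-1}$.

(ii) For such $\varphi$, Theorem 6.1 of \cite{AT} asserts that, at time $T$,
\begin{equation}\label{AT61}
\frac{|\nabla u|^2}{u^2}
\le2\Big(\frac1T+\frac{\sup_D\{7|\nabla\varphi|^2-\varphi\Delta\varphi\}}{\varphi^2}+k\Big)
\Big(4+\log\frac Au\Big)^2 .
\end{equation}
Its proof tacitly treats $c_\varphi$ as nonnegative, and in that case
\eqref{AT61} follows from Theorem \ref{T6}. For arbitrary $\varphi$, however,
\eqref{AT61} is false. In $\mathbb R^{14}$, with $r=|y|$ and
$0<\varepsilon<\frac12$, let
\[
g=\frac{r^2}{1+r^2},\qquad\varphi=g-\varepsilon^2(1+r^2).
\]
Then $D=\{\varphi>0\}$ is an annulus which contains the unit sphere and lies in
$\{\varepsilon<r<1/\varepsilon\}$. We have $|\nabla g|=2r(1+r^2)^{-2}$ and
$\Delta g=(28+20r^2)(1+r^2)^{-3}$, so $7|\nabla g|^2\le g\Delta g$. Hence, on $D$,
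\[
7|\nabla\varphi|^2-\varphi\Delta\varphi
\le28\varepsilon^4r^2+\varepsilon^2(1+r^2)\Delta g+28\varepsilon^2\varphi
\le84\varepsilon^2 .
\]
Take the harmonic function $u=r^{-12}$, with $k=0$ and $T=\varepsilon^{-2}$. At
$r=1$ the left-hand side of \eqref{AT61} equals $144$, while the right-hand side
is $O(\varepsilon^2\log^2\varepsilon)$ as $\varepsilon\to0$.
\end{remarks}

\section{Explicit constants}\label{S7}

It remains to choose $\varphi$. We now assume only the hypotheses of Theorem
\ref{ATthm}. After changing the metric away from $\bar D$, we may suppose that
$M$ is complete. Let $\rho$ denote the Riemannian distance. We use two standard
facts \cite{Cal,Pet}. First, if $p$ is an interior point of a minimizing geodesic
ending at $y$, then $\rho(p,\cdot)$ is smooth near $y$. Second, if moreover
$\Ric\ge-k$ along this geodesic, then
\begin{equation}\label{comp}
\Delta\rho(p,\cdot)(y)\le\frac{n-1}{\rho(p,y)}+\sqrt{(n-1)k}.
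\end{equation}

Fix $0<\delta<\delta_x$ and put $\theta=\pi/(2\delta)$. The ball $B=B(x,\delta)$
has compact closure in $D$. On $\bar B$ let
\[
\varphi=\cos\big(\theta\rho(x,\cdot)\big).
\]
Near $x$ this function is smooth, with $\nabla\varphi(x)=0$ and
$-\Delta\varphi(x)=n\theta^2$. Now let $y\in B$ with $r=\rho(x,y)>0$. On a
minimizing geodesic from $x$ to $y$, choose the point $p$ with
$\rho(p,y)=\theta^{-1}\sin\theta r\in{]0,r[}$. By the triangle inequality,
\[
\psi=\cos\big(\theta\rho(x,p)+\theta\rho(p,\cdot)\big)
\]
is a lower support of $\varphi$ at $y$. By \eqref{comp},
\[
-\Delta\psi(y)=\theta^2\cos\theta r+\theta\sin\theta r\,\Delta\rho(p,\cdot)(y)
\le n\theta^2+\theta\sqrt{(n-1)k}\le(1+\beta)n\theta^2+\frac k{4\beta}.
\]
Thus Assumption \ref{A2} holds on $B$, with
\begin{equation}\label{cut}
\varphi\le\varphi(x)=1,\qquad|\nabla\varphi|\le\frac\pi{2\delta},\qquad
c_\varphi\le C_\delta:=\frac{\pi^2[(1+\beta)n+3]}{4\delta^2}+\frac k{4\beta}.
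\end{equation}
Since $n\ge1$, we also have $4|\nabla\varphi|^2\le C_\delta$.

\begin{thm}[Local gradient estimates with explicit constants]\label{T7}
Under the hypotheses of Theorem \ref{ATthm}, inequalities \eqref{main1} and
\eqref{main2} hold at $(x,T)$, and so does
\begin{equation}\label{main3new}
\frac{|\nabla u|^2}{u^2}
\le\Big(\frac1T+\frac{\pi^2[(1+\beta)n+3]}{4\delta_x^2}+\frac k{4\beta}+k\Big)
\Big(1+\log\frac Au\Big)^2 .
\end{equation}
In particular \eqref{main3} holds.
\end{thm}

\begin{proof}
Let $0<\varepsilon<T$. By interior regularity, $u(\cdot,\varepsilon+\cdot)$
satisfies Assumption \ref{A1} on $\bar B\times[0,T-\varepsilon]$, and this
restriction does not increase $A$ or $G$. By \eqref{cut}, Theorems \ref{T4},
\ref{T5} and \ref{T6} give, for $u$ at $(x,T)$,
\begin{align*}
\frac{|\nabla u|^2}{u^2}-a\frac{\Delta u}{u}
&\le\frac{4n}{4-a^2}\Big(\frac1{T-\varepsilon}+C_\delta
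+\frac{n\pi^2}{4(a-1)\delta^2}\Big)+\frac{nk}{a-1},\\
\frac{|\nabla u|^2}{u^2}-\frac{\Delta u}{u}
&\le n\Big(\frac1{T-\varepsilon}+C_\delta+\frac{\pi G}{\delta}\Big)+\sqrt{nk}\,G,\\
\frac{|\nabla u|^2}{u^2}
&\le\Big(\frac1{T-\varepsilon}+C_\delta+k\Big)\Big(1+\log\frac Au\Big)^2 .
\end{align*}
Letting $\varepsilon\downarrow0$ and $\delta\uparrow\delta_x$, we obtain
\eqref{main1}, \eqref{main2} and \eqref{main3new}.
\end{proof}

\end{document}
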